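\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{prob*}{Open problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lc}{\mathfrak{c}}
\newcommand{\Ld}{\mathfrak{d}}
\newcommand{\Lf}{\mathfrak{f}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Lq}{\mathfrak{q}}
\newcommand{\Lr}{\mathfrak{r}}
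\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Polynomial bounds in Ado's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct faithful Lie algebra modules from contractions of the adjoint group.
We prove that a complex Lie algebra of dimension $n\ge 2$ whose nilradical has class
at most $a$ has a faithful module of dimension at most $n^{24a+18}$. More generally,
there is a polynomial bound whenever the radical is an extension of two nilpotent Lie
algebras of bounded class. For a metabelian radical we obtain $n^3$. A similar result
holds for nilpotent Lie algebras which are graded modulo an ideal of bounded class.
Finally, the filiform Lie algebras of Burde, Eick and de Graaf, conjectured to be
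counterexamples to Milnor's conjecture, have faithful modules of dimension at most $n+129$.
\end{abstract}

\maketitle

\section{Introduction}

By Ado's theorem a complex Lie algebra $\Lg$ of finite dimension $n$ has a faithful
finite-dimensional module. We write $\mu(\Lg)$ for the least dimension of such a module.
Milnor's question on affine structures \cite{MIL} led to the expectation that
$\mu(\Lg)\le n+1$ for solvable $\Lg$, and Benoist \cite{BEN} showed that this is false.
It remains to understand which features of $\Lg$ can make $\mu(\Lg)$ large, and in
particular when $\mu(\Lg)$ is polynomial in $n$.

For a nilpotent Lie algebra of class $c$, Birkhoff's construction \cite{BIR} gives
$\mu(\Lg)\le\binom{n+c}{c}$, see \cite{GRA}, and Burde \cite{BU7} deduced a bound of order
$2^n/\sqrt n$. Building on \cite{NER}, Burde and Moens \cite{BM} extended this exponential
bound to all Lie algebras. They also proved that $\mu(\Lg)\le n+1$ if the radical is
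nilpotent of class at most two, and gave bounds for filiform Lie algebras in terms of the
codimension of an abelian ideal. The result closest to ours is due to Moens \cite{MOE}:
if $\Lg$ has a nilpotent ideal of class $a$ and of codimension $k$ in the radical, then
$\mu(\Lg)$ is bounded by a polynomial in $n$ of degree $a+k$. This is not a polynomial
bound for metabelian Lie algebras, see remark \ref{defect}. Nor is it one for solvable Lie
algebras with a nilradical of bounded class.

We show that the codimension can be removed from the exponent. Suppose that $n\ge2$ and that
the radical of $\Lg$ has an ideal of class at most $a$, of any codimension, with a quotient
of class at most $b$. Our main result, theorem \ref{main}, gives
\[
\mu(\Lg)\le n^{2^{b+5}a}.
\]
The nilpotency class of the radical, if it has one, is not restricted. The case $b=1$
applies to every Lie algebra and gives $\mu(\Lg)\le n^{24a+18}$, where $a\ge 1$ bounds the class
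of the nilradical. So a bound of Birkhoff's form holds without assuming that $\Lg$ is
nilpotent. We have not tried to optimize the exponents. We do not obtain a polynomial bound
for all Lie algebras, or for all filiform ones.

The idea of making the cocycle of a central extension exact in a module of functions on
the group is classical, see \cite{CAR}, \cite{HOC}. So is the use of a grading to obtain
a module of dimension $n+1$, see for example \cite{SCH}, \cite{ZUS}. Our contribution is to
control the size of the module when there is no grading.

Section 2 fixes the notation and reduces the problem to nilpotent Lie algebras with
derivations. Section 3 contains the construction. We show that a contraction of the adjoint
group yields a faithful module, and that a contraction of a quotient can be lifted through
an ideal of bounded class at polynomial cost. We then show that the power maps contract a
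group of bounded class at polynomial cost in every nilpotent representation. In section 4
we prove the main theorem and treat metabelian radicals, graded quotients and filiform Lie
algebras. There we also determine, up to an additive constant, the invariant $\mu$ for the
family $\Lf_n$ of \cite{BEG}, for which experiments had suggested quadratic or cubic growth.

\section{Definitions and basic properties}

We work with finite-dimensional Lie algebras over $\C$. The lower central series is
$\Lg^1=\Lg$, $\Lg^{i+1}=[\Lg,\Lg^i]$, and \emph{class at most $a$} means $\Lg^{a+1}=0$.

\begin{defi}
Let $a,b\ge 1$. A Lie algebra $\Lr$ is of \emph{type $(a,b)$} if it has an ideal of class
at most $a$ with a quotient of class at most $b$. Equivalently, $\Lr^{b+1}$ has class at most $a$.
\end{defi}

Subalgebras of a Lie algebra of type $(a,b)$ are of type $(a,b)$. Type $(1,1)$ means metabelian.

Let $\Lm$ be nilpotent and $M=\exp(\Lm)$ its unipotent group. For $g\in M$ and $t\in\C$
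put $g^t=\exp(t\log g)$. Let $\CO(M)$ be the ring of polynomial functions on $M$. Fix a
subalgebra $\Ld\subseteq\Der(\Lm)$, which may be zero. Then $\Ld\ltimes\Lm$ acts on $\CO(M)$ by
derivations:
\[
(x\cdot f)(g)=\frac{d}{ds}\Big|_{0}f(g\exp sx),\qquad
(D\cdot f)(\exp y)=-\frac{d}{ds}\Big|_{0}f(\exp(e^{sD}y)),
\]
for $x\in \Lm$ and $D\in\Ld$. By a \emph{submodule} we always mean a finite-dimensional
$\Ld\ltimes\Lm$-submodule of $\CO(M)$. These are dual to quotients of the enveloping algebra,
as used in \cite{BM}. A finite-dimensional subspace is $\Lm$-stable if and only if it is stable
under right translations. For a subspace $R\subseteq\CO(M)$ let $R^k$ be the span of all products
of $k$ elements of $R$. Functions on a quotient of $M$ are regarded as functions on $M$.

\begin{lem}\label{basic}
The following statements hold.
\begin{itemize}
\item[(1)] If $R$ is a submodule containing $1$, then the $R^k$ form an increasing chain of
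submodules, and $\dim R^k\le(\dim R)^k$.
\item[(2)] The right translates of a finite-dimensional $\Ld$-stable subspace span a submodule.
\item[(3)] Let $\rho$ be a nonzero $\Ld\ltimes\Lm$-module on which $\Lm$ acts nilpotently.
The entries of $\rho(g)$ span a submodule containing $1$, and so do those of $\rho(g)^{-1}$.
For each $t$, the entries of $\rho(g^t)$ span a $\Ld$-stable subspace.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is the Leibniz rule. In (2), the translates of $R$ span $U(\Lm)\cdot R$, which is
finite-dimensional, and is $\Ld$-stable because $\Ld$ normalizes $\Lm$. For (3) use
$\rho(gh)=\rho(g)\rho(h)$, the fact that $\rho(g)$ has constant nonzero trace, and
$\rho(\exp(te^{sD}y))=e^{s\rho(D)}\rho(\exp ty)e^{-s\rho(D)}$.
\end{proof}

If $f(t,g)$ is a polynomial with $f(t,\cdot)\in R$ for all $t$, then $f\in R[t]$. Hence the
derivatives and integrals of $f$ with respect to $t$ lie in $R[t]$ as well.

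The next lemma is a form of Malcev's splitting, compare \cite{NER}, \cite{BM}, \cite{MOE}.
We need to know that it preserves the type. We use standard facts on algebraic Lie algebras
\cite[\S 7, \S 10]{BOR}, and the Levi decomposition of algebraic groups \cite[Ch.~VIII]{HOC2}.

\begin{lem}\label{reduce}
Let $\Lg$ be a Lie algebra of dimension $n$ with radical $\Lr$ of type $(a,b)$. There are a
nilpotent Lie algebra $\Lm$ of type $(a,b)$ with $\dim\Lm\le n$, and a subalgebra
$\Ld\subseteq\Der(\Lm)$ acting completely reducibly, such that
\[
\mu(\Lg)\le\dim F+2n
\]
for every $\Ld\ltimes\Lm$-module $F$ on which $\Lm$ acts faithfully.
\end{lem}

\begin{proof}
Embed $\Lg$ in some $\Lg\Ll(W)$ by Ado's theorem. Let $\La$ be the smallest algebraic
Lie algebra containing $\Lr$. For subspaces $B\subseteq A$ of $\Lg\Ll(W)$ the Lie algebra
$\{x\mid [x,A]\subseteq B\}$ is algebraic, so it contains $\La$ if it contains $\Lr$.
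Apply this to the pairs $(\Lr^i,\Lr^{i+1})$, then to $(\La,\Lr^2)$, and to $(\Lg,[\Lg,\Lr])$.
We find that $\La^i=\Lr^i$ for $i\ge2$ and $[\Lg,\La]\subseteq[\Lg,\Lr]$. In particular $\La$
is of type $(a,b)$.

Write $\La=\Lt\ltimes\Lm$, where $\Lt$ is the Lie algebra of a torus and $\Lm$ is the set of
nilpotent matrices in $\La$. Then $\Lm$ is of type $(a,b)$. It contains
$[\Lg,\Lr]=\Lr\cap[\Lg,\Lg]$, since this ideal acts nilpotently in every representation.
The subspace $\Lt+\Lr$ contains $[\La,\La]$, so it is a subalgebra. It is the sum of $\Lt$ and
a subalgebra of $\Lm$, hence algebraic, hence equal to $\La$. This gives $\dim\Lm\le\dim\Lr$.

If $\Ls$ is a Levi subalgebra of $\Lg$, then $\Ls+\La$ is an algebraic Lie algebra containing
$\Lg$, and $\Lm$ is the Lie algebra of its unipotent radical. Thus $\Ls+\La=\Lp\ltimes\Lm$ with
$\Lp$ acting completely reducibly. Let $\Ld$ be the image of $\Lp$ in $\Der(\Lm)$. Then $F$
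becomes a $\Lg$-module on which $[\Lg,\Lr]$ acts faithfully. Add the adjoint module and a
faithful module for $\Lg/[\Lg,\Lg]$ of dimension at most $n$. The kernel of these two summands
is $Z(\Lg)\cap[\Lg,\Lg]\subseteq[\Lg,\Lr]$, so the total sum is faithful.
\end{proof}

\section{Contractions and faithful modules}

\subsection{Contractions of the adjoint group}

\begin{defi}
Let $\pi\colon M\ra N$ be a homomorphism of unipotent groups. A \emph{contraction} of $\pi$ is a
polynomial map $\C\times M\ra N$, $(t,g)\mapsto\Gamma_t(g)$, with $\Gamma_0=1$ and $\Gamma_1=\pi$.
\end{defi}

The maps $\Gamma_t$ need not be homomorphisms. If they take values in a matrix group, then
$x\cdot\Gamma_t$ is defined entrywise.

\begin{prop}\label{principle}
Let $\Gamma$ be a contraction of $\Ad\colon M\ra\Ad(M)\subseteq GL(\Lm)$. Let $S$ be a submodule
containing $1$ and the entries of
\[
\Gamma_t,\qquad \Gamma_t^{-1}\partial_t\Gamma_t,\qquad \Gamma_t^{-1}(x\cdot\Gamma_t)
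\]
for all $t\in\C$ and $x\in\Lm$. Then
\[
F=\{f\in\CO(M)\mid \Lm\cdot f\subseteq S^2\}
\]
is a submodule on which $\Lm$ acts faithfully, and $\dim F\le 1+\dim(\Lm)(\dim S)^2$.
\end{prop}

\begin{proof}
We have $\Lm\cdot F\subseteq S^2\subseteq F$. For $D\in\Ld$ the identity
\[
x\cdot(D\cdot f)=D\cdot(x\cdot f)-D(x)\cdot f
\]
shows that $F$ is $\Ld$-stable. The kernel of the natural map $F\ra\Hom(\Lm,S^2)$ consists of
the constants, which gives the bound on the dimension.

Suppose that $\Lm$ does not act faithfully. Then some nonzero $z\in Z(\Lm)$ annihilates $F$.
Choose $\lambda\in\Lm^*$ with $\lambda(z)=1$, and view it as a left-invariant $1$-form on $M$.
The formula
\[
\omega(\ad x,\ad y)=-\lambda([x,y])
\]
defines a $2$-cocycle on $\ad(\Lm)$, that is, a closed left-invariant $2$-form on $\Ad(M)$.
Its pullback under $\Ad$ is $d\lambda$. Define a polynomial $1$-form $\beta$ on $M$ by its values
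on the left-invariant vector fields,
\[
\beta(x)=\int_0^1\omega\bigl(\Gamma_t^{-1}\partial_t\Gamma_t,\ \Gamma_t^{-1}(x\cdot\Gamma_t)\bigr)\,dt .
\]
Since $\omega$ is bilinear, $\beta(x)\in S^2$. The homotopy formula gives
$d\beta=\Gamma_1^*\omega-\Gamma_0^*\omega=d\lambda$. As $M$ is an affine space,
$\lambda-\beta=df$ for some $f\in\CO(M)$. Then $x\cdot f=\lambda(x)-\beta(x)\in S^2$ for all
$x\in \Lm$, so that $f\in F$.

The entries of $\Gamma_t$ lie in $S\subseteq F$. Hence $z\cdot\Gamma_t=0$ and $\beta(z)=0$.
It follows that $z\cdot f=1$, a contradiction.
\end{proof}

Note that $\Gamma$ need not be compatible with $\Ld$. Only the space $S$ has to be.

\begin{ex}
Suppose that $\dim\Lm=n$ and $(\ad x)^e=0$ for all $x\in\Lm$, with $e\ge 2$. Let $R$ be the
span of the entries of $\Ad(g)$, and take
\[
\Gamma_t(g)=\Ad(g)^t=\sum_{k<e}\binom tk(\Ad(g)-1)^k.
\]
Then $S=R^{2e-2}$ satisfies the assumptions, and $\mu(\Lm)\le 1+n^{8e-7}$.
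\end{ex}

\subsection{Lifting a contraction}

Let $\Lh$ be an ideal of $\Lm$ of class at most $a$. Put $\Lq=\Lm/\Lh$ and $Q=\exp(\Lq)$, and denote
the projections by $x\mapsto\ov x$ and $g\mapsto\ov g$. The ideals
\[
V_0=\Lm,\qquad V_i=\Lh^i\quad(1\le i\le a+1)
\]
satisfy $[\Lh,V_i]\subseteq V_{i+1}$ and $V_{a+1}=0$. Hence $\bigoplus_{i=0}^aV_i/V_{i+1}$ is a
nilpotent $\Lq$-module, which we denote by $\rho$. Choose complements to identify it with the
vector space $\Lm$. Then $\Ad(g)$ is block triangular with diagonal part $\rho(\ov g)$, and
\[
\ad x=\rho(\ov x)+E(x),
\]
where $E(x)$ is strictly block triangular and linear in $x$. The \emph{velocity} of a
contraction $\gamma$ of $M\ra Q$ is the polynomial map
$v_t=\gamma_t^{-1}\partial_t\gamma_t\colon M\ra\Lq$.

\begin{prop}\label{lift}
Let $\gamma$ be a contraction of $M\ra Q$. Suppose that a submodule $R$ contains $1$ and,
for all $t\in \C$,
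\begin{itemize}
\item[(1)] the entries of $\Ad(g)$,
\item[(2)] the entries of $\rho(\gamma_t(g))$ and of $\rho(\gamma_t(g))^{-1}$,
\item[(3)] the coordinates of $v_t(g)$.
\end{itemize}
Then there is a submodule $F$ on which $\Lm$ acts faithfully, with
\[
\dim F\le 1+\dim(\Lm)(\dim R)^{6a+4}.
\]
\end{prop}

\begin{proof}
Let $\CA$ be the space of strictly block triangular matrices whose $(i,j)$-block has entries
in $R^{3(i-j)}[t]$, for $0\le j<i\le a$. This is an associative $\C[t]$-algebra with
$\CA^{a+1}=0$. It is stable under $\Lm$, under differentiation and integration in $t$, and under
setting $t=1$. In particular $1+\CA$ is a group, and it contains
$K^t=\sum_{k\le a}\binom tk(K-1)^k$ whenever it contains $K$. All entries of its elements lie
in $R^{3a}[t]$.

We first lift the path $\gamma_t$ by iterated integrals, as in \cite{CHE}. Choose a linear section
$\sigma\colon\Lq\ra\Lm$, and put
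\[
P_t=\rho(\gamma_t),\qquad B_t=P_t\,E(\sigma v_t)\,P_t^{-1}.
\]
The matrix $B_t$ is strictly block triangular with entries in $R^3$, so it lies in $\CA$. Therefore
\[
U_t=1+\sum_{k=1}^a\ \int_0^t\!\!\int_0^{t_k}\!\!\cdots\!\int_0^{t_2}
B_{t_1}\cdots B_{t_k}\,dt_1\cdots dt_k
\]
lies in $1+\CA$. It satisfies $\partial_tU_t=U_tB_t$ and $U_0=1$. Since
$\partial_tP_t=P_t\rho(v_t)$, the product $T_t=U_tP_t$ satisfies
\[
\partial_tT_t=T_t\bigl(E(\sigma v_t)+\rho(v_t)\bigr)=T_t\,\ad(\sigma v_t),\qquad T_0=1.
\]
This is a left-invariant differential equation on $\Ad(M)$. Hence $T_t$ takes values in $\Ad(M)$.

Next we correct the endpoint. We have $P_1=\rho(\ov g)$, so $\Ad(g)P_1^{-1}-1$ is strictly block
triangular with entries in $R^2$. Thus
\[
K=\Ad(g)\,T_1^{-1}=\bigl(\Ad(g)P_1^{-1}\bigr)U_1^{-1}
\]
lies in $1+\CA$ and takes values in $\Ad(M)$. The unipotent group $\Ad(M)$ is closed under
complex powers. It follows that
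\[
\Gamma_t=K^tT_t
\]
is a contraction of $\Ad$.

Write $\Gamma_t=N_tP_t$ with $N_t=K^tU_t\in1+\CA$. Its entries lie in $R^{3a+1}$. Let $\partial$ be
either $\partial_t$ or the action of an element of $\Lm$. Then $N_t^{-1}\partial N_t\in\CA$, and
\[
\Gamma_t^{-1}\partial\Gamma_t=P_t^{-1}(N_t^{-1}\partial N_t)P_t+P_t^{-1}\partial P_t
\]
has entries in $R^{3a+2}$. Now apply proposition \ref{principle} with $S=R^{3a+2}$.
\end{proof}

\subsection{Power maps}

We will take $\gamma_t(g)=\ov g^{\,t}$. The difficulty is that the entries of $\rho(g^t)$ may
have degree close to $\dim\Lm$ as polynomials on $\Lq$, even if $\Lq$ has small class. The space
of all polynomials of that degree is exponentially large. The following lemma shows that
the entries generate only a small part of it. It plays the role of the Hall--Petresco formula,
and the density argument is the usual one for generation of algebraic groups \cite[2.2]{BOR}.

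\begin{lem}\label{words}
Let $\Lq$ be of class at most $b$, let $\rho$ be a nilpotent $\Lq$-module of dimension $m$, and
put $L=2^{b-1}$. Let $R_1\subseteq \CO(Q)$ be the span of the entries of $\rho(g^t)$, for all
$t\in\C$. Then $\dim R_1\le m^3$, and all right translates of $R_1$ lie in $R_1^L$.
\end{lem}

\begin{proof}
The space $R_1$ is spanned by the entries of $\rho(\log g)^k$ for $0\le k<m$. This gives the
first claim.

Let $\Phi$ be the unipotent group of the free nilpotent Lie algebra of class $b$ on two
generators $X,Y$. In degree $i\ge2$ this Lie algebra is spanned by the $2^{i-2}$ left-normed
brackets beginning with $[X,Y]$. Hence $\dim\Phi\le L+1$. Let $\Phi_k$ be the Zariski closure
of the set of products
\begin{equation}\label{prod}
\exp(\alpha_1X)\exp(\beta_1Y)\cdots\exp(\alpha_kX)\exp(\beta_kY),\qquad\alpha_i,\beta_i\in\C.
\end{equation}
The $\Phi_k$ form an increasing chain of irreducible varieties with $\dim\Phi_1=2$.
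If $\Phi_k=\Phi_{k+1}$, then $\Phi_k$ is stable under right multiplication by
$\exp(\C X)$ and $\exp(\C Y)$. These subgroups generate a dense subgroup, so $\Phi_k=\Phi$.
Thus the dimension increases at each step until $\Phi$ is reached, and $\Phi_L=\Phi$.

For $w\in\Phi$ and $g,h\in Q$ let $w(g,h)$ be the image of $w$ under the homomorphism given by
$X\mapsto\log g$ and $Y\mapsto\log h$. Fix $h$. The entries of $\rho(w(g,h))$ are polynomials in
$(w,g)$. So the set of those $w$ for which these entries lie in $R_1^L$, as functions of $g$, is
Zariski closed. If $w$ has the form \eqref{prod} with $k=L$, then $\rho(w(g,h))$ is a product
of $L$ matrices $\rho(g^{\alpha_i})$ and of constant matrices, so $w$ belongs to this set.
Hence the set is all of $\Phi$. For $w=(\exp X\exp Y)^t$ we find that the entries of
$\rho((gh)^t)$ lie in $R_1^L$.
\end{proof}

\section{Applications}

\subsection{A general bound}

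\begin{thm}\label{main}
Let $\Lg$ be a Lie algebra of dimension $n\ge2$ whose radical is of type $(a,b)$. Then
\[
\mu(\Lg)\le n^{2^{b+2}(3a+2)+2}\le n^{2^{b+5}a}.
\]
\end{thm}

\begin{proof}
Take $\Lm$ and $\Ld$ from lemma \ref{reduce}. We may assume that $\Lm\ne0$. Put $\Lh=\Lm^{b+1}$,
which has class at most $a$. The ideals $V_i$ are stable under $\Ld$, so $\rho$ is a
$\Ld\ltimes\Lq$-module, of dimension at most $n$. We use the contraction
$\gamma_t(g)=\ov g^{\,t}$, with velocity $v_t=\log\ov g$. Let $L=2^{b-1}$, and let $R$ be the sum
of the following three submodules, see lemma \ref{basic}.
\begin{itemize}
\item[(1)] The span of the entries of $\Ad(g)$. It contains $1$ and has dimension at most $n^2$.
\item[(2)] The span of the right translates of the entries of $\rho(\ov g^{\,t})$, for all $t$.
By lemma \ref{words} it has dimension at most $n^{3L}$.
\item[(3)] The span of the right translates of the coordinates of $\log\ov g$. By the
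Baker--Campbell--Hausdorff formula it consists of polynomials of degree at most $b$ on $\Lq$.
So it has dimension at most $(n+1)^b\le n^{2b}$.
\end{itemize}
Since $2\le 2b\le3L-1$, we obtain
\[
\dim R\le n^{3L}+2n^{3L-1}\le n^{3L+1}\le n^{2^{b+1}}.
\]
The assumptions of proposition \ref{lift} hold, because $\rho(\ov g^{\,t})^{-1}=\rho(\ov g^{\,-t})$.
Together with lemma \ref{reduce} this gives
\[
\mu(\Lg)\le 2n+1+n^{2^{b+1}(6a+4)+1}\le n^{2^{b+2}(3a+2)+2}. \qedhere
\]
\end{proof}

The commutator algebra of the radical $\Lr$ lies in the nilradical. Hence the case $b=1$ gives
the following result.

\begin{cor}
Let $\Lg$ be a Lie algebra of dimension $n\ge2$. Suppose that its nilradical, or just
$[\Lr,\Lr]$, has class at most $a$, where $a\ge 1$. Then $\mu(\Lg)\le n^{24a+18}$.
\end{cor}

\begin{cor}
Let $G$ be a finitely generated torsion-free nilpotent group of Hirsch length $n\ge2$. Suppose
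that $G$ has a normal subgroup of class at most $a$ with a quotient of class at most $b$, where
$a,b\ge1$. Then $G$ embeds in the group of unitriangular integer matrices of size $n^{2^{b+5}a}$.
\end{cor}

\begin{proof}
The rational Malcev Lie algebra of $G$ has dimension $n$ and is of type $(a,b)$. Let $\Lm$ be its
complexification and $\Ld=0$, and argue as in the theorem. The submodule $R$ is defined over $\Q$.
Hence so is the submodule $F$ which proposition \ref{principle} attaches to $S=R^{3a+2}$.
The group $M$ acts faithfully and unipotently on $F$. Thus $G$ embeds in a group of rational
unitriangular matrices of size $\dim F$. Conjugation by a suitable diagonal matrix makes the
finitely many generators integral.
\end{proof}

\begin{rem}\label{defect}
The sum $a+k$ in the bound of \cite{MOE} can be of order $\sqrt n$ for metabelian nilpotent
Lie algebras. Let $\Lg$ be the direct sum of $r\ge 3$ copies of the standard filiform Lie algebra
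with brackets $[e_1,e_i]=e_{i+1}$ for $2\le i\le r$. An ideal of codimension less than $r$
contains an element with a nonzero coefficient at $e_1$ in one of the copies. It then contains
$e_3,\ldots,e_{r+1}$ of that copy, and has class at least $r-1$. So $a+k\ge r-1$ for every choice
of ideal, while $n=r(r+1)$.
\end{rem}

\subsection{Metabelian radicals}

For type $(1,1)$ the functions can be written down explicitly, and the exponent becomes small.

\begin{prop}
Let $\Lg$ be a Lie algebra of dimension $n\ge2$ with metabelian radical. Then $\mu(\Lg)\le n^3$.
\end{prop}

\begin{proof}
Take $\Lm$ and $\Ld$ from lemma \ref{reduce}. Let $\Lc$ be a $\Ld$-stable complement to the
abelian ideal $\Lh=[\Lm,\Lm]$. We use the coordinates $g=\exp(u)\exp(x)$ on $M$, with $u\in\Lh$
and $x\in\Lc$. Then $\Ld$ acts linearly on $(u,x)$. The formula for the differential of $\exp$
shows that the left-invariant vector field of $y$ is given by
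\begin{align*}
\dot u&=e^{\ad x}y, & \dot x&=0 && \text{for } y\in\Lh,\\
\dot u&=\sum_{k\ge1}\frac{k}{(k+1)!}(\ad x)^ky, & \dot x&=y && \text{for } y\in\Lc.
\end{align*}
Let $F$ be spanned by the affine functions of $(u,x)$ and by the functions $\phi((\ad x)^ky)$,
with $\phi\in\Lh^*$, $y\in\Lm$ and $k\ge1$. The adjoint operators of $\Lm$ commute on $\Lh$.
Hence the derivative of $(\ad x)^ky$ in the direction $y'\in\Lc$ is
\[
(k-1)(\ad y')(\ad x)^{k-1}y+(\ad x)^{k-1}[y',y].
\]
It follows that $F$ is a submodule. The action of $\Lm$ is faithful, because $(y\cdot f)(1)=f(y)$
for linear functions $f$ on $\Lh\oplus\Lc$. We have $\dim\Lh\le n-2$, and only the exponents
$k\le n-2$ contribute. Therefore
\[
\mu(\Lg)\le 1+n+n(n-2)^2+2n\le n^3. \qedhere
\]
\end{proof}

\subsection{Graded quotients}

A grading supplies another contraction. In this case the class of the quotient is irrelevant.
The grading does not have to lift to the Lie algebra, or to the module $\rho$.

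\begin{thm}\label{graded}
Let $\Lm$ be a nilpotent Lie algebra of dimension $n\ge2$, and let $\Lh$ be an ideal of class at
most $a$, where $a\ge1$. Suppose that $\Lq=\Lm/\Lh$ has a grading
$\Lq=\Lq_1\oplus\cdots\oplus\Lq_w$. Then
\[
\mu(\Lm)\le(nw)^{30a+22}.
\]
\end{thm}

\begin{proof}
Let $\Ld=0$. Let $\delta_t$ be the endomorphism of $\Lq$, and of $Q$, which multiplies $\Lq_i$
by $t^i$. Then $\gamma_t(g)=\delta_t(\ov g)$ is a contraction of $M\ra Q$. For each $t$ the map
$\rho\circ\gamma_t$ is a representation of $M$, so its entries and those of its inverse span
a submodule. These entries have degree at most $(n-1)w$ in $t$. Taken over all $t$, they therefore
span a submodule of dimension at most $2n^3w$.

Let $D$ be the derivation acting by $i$ on $\Lq_i$. In the Lie algebra $\C D\ltimes\Lq$ we have
\[
v_1=\Ad(\ov g)^{-1}D-D,\qquad t\,v_t=\delta_t(v_1).
\]
So the coordinates of all $v_t$ lie in the span of the entries of $\Ad(\ov g)^{-1}$ on
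$\C D\ltimes\Lq$. This is a submodule of dimension at most $(n+1)^2$. Adding the entries of
$\Ad(g)$, we obtain a submodule $R$ as in proposition \ref{lift}, with
\[
\dim R\le 2n^3w+(n+1)^2+n^2\le n^5w.
\]
Hence $\mu(\Lm)\le1+n(n^5w)^{6a+4}\le(nw)^{30a+22}$.
\end{proof}

\subsection{Filiform nilpotent Lie algebras}

The bounds of \cite{BU7} and \cite{BM} for a filiform Lie algebra $\Lf$ are sums of values of
partition functions. They are polynomial in $n$ if $\Lf$ has an abelian ideal of bounded
codimension. We can now allow any codimension, provided that an initial part of $\Lf$ of
proportional length is graded.

\begin{cor}
Let $\Lf$ be a filiform Lie algebra of dimension $n$, and let $a\ge1$. Suppose that $\Lf/\Lf^k$
admits a grading by positive integers for some $k\ge\max(2,n/a)$. Then $\mu(\Lf)\le n^{90a+66}$.
\end{cor}

\begin{proof}
The ideal $\Lf^k$ has class at most $a$, since $\Lf^n=0$. By theorem \ref{graded} it suffices to
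find a grading of $\Lq=\Lf/\Lf^k$ with $w\le n^2$. The Lie algebra $\Lq$ is generated by two
homogeneous elements, whose degrees $d_1,d_2$ we may assume to be coprime. All brackets of length
at least $n$ in these generators vanish. If the numbers $id_1+jd_2$ with $i,j\ge 0$ and $i+j<n$ are
distinct, then the defining relations of $\Lq$ are bihomogeneous, and we may give both generators
degree $1$. Otherwise $d_1/d_2$ is a ratio of two positive integers less than $n$, so
$d_1,d_2<n$. In both cases $w\le n^2$.
\end{proof}

Near the graded case one can do much better. Denote by $p(j)$ the number of partitions of $j$,
with $p(0)=1$. The next result refines the partition bound of \cite{BU7}, which corresponds,
up to a summand $1$, to $s=n-1$.

\begin{prop}\label{near}
Let $\Lf$ be a filiform Lie algebra with basis $e_1,\ldots,e_n$, and put $e_k=0$ for $k>n$.
Suppose that for some $1\le s<n$ and all $i,j$ we have
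\[
[e_i,e_j]\in\C e_{i+j}+\langle e_k\mid k\ge i+j+n-s\rangle.
\]
Then
\[
\mu(\Lf)\le n+1-s+\sum_{j=0}^{s-1}p(j).
\]
\end{prop}

\begin{proof}
Let $\xi_1,\ldots,\xi_n$ be the exponential coordinates on the group of $\Lf$, and give $\xi_i$ and
$d\xi_i$ weight $i$. Let $\CO_k$ be the space of polynomials of weight at most $k$, which is zero
for $k<0$. By the Baker--Campbell--Hausdorff formula we have $e_i\cdot\CO_k\subseteq\CO_{k-i}$, and
the left-invariant $1$-form dual to $e_i$ has weight at most $i$.

For $x\in\Lf$ let $u_x(g)$ be the coefficient of $e_n$ in $\Ad(g)x$. Then
\[
y\cdot u_x=u_{[y,x]},\qquad u_{e_i}\in\CO_{n-i},\qquad u_{e_n}=1.
\]
Define a linear map by $De_i=ie_i$, and a $1$-form by $\beta(x)=u_{Dx}$. We obtain
\[
d\beta(x,y)=u_{[Dx,y]+[x,Dy]-D[x,y]}.
\]
For $x=e_i$ and $y=e_j$ the subscript is $(i+j-D)[e_i,e_j]$. By assumption it is a combination
of the $e_k$ with $k\ge i+j+n-s$. Hence $d\beta(e_i,e_j)\in\CO_{s-i-j}$, and $d\beta$ has weight
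at most $s$. Contracting each homogeneous component of $d\beta$ with the weighted Euler field, and
dividing by its weight, gives a $1$-form $\eta$ of weight at most $s$ with $d\eta=d\beta$. Thus
$\beta-\eta=df$ for a polynomial $f$, and
\[
e_i\cdot f=i\,u_{e_i}-\eta(e_i),\qquad\eta(e_i)\in\CO_{s-i}.
\]
It follows that
\[
F=\C f+\langle u_{e_1},\ldots,u_{e_{n-s}}\rangle+\CO_{s-1}
\]
is a submodule. Its dimension is at most the asserted bound. Since $s<n$, we have
$e_n\cdot f=n\ne0$. As $e_n$ spans the center of $\Lf$, the module is faithful.
\end{proof}

Burde, Eick and de Graaf \cite[Section 5]{BEG} define a filiform Lie algebra $\Lf_n$ in each
dimension $n\ge13$. They conjecture that $\mu(\Lf_n)\ge n+2$, and they suggest on the basis of
computations that $\mu(\Lf_n)$ is polynomial in $n$. Their modules for $13\le n\le20$ have
dimensions from $43$ to $158$, and appear to grow quadratically or cubically. In fact
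$\mu(\Lf_n)-n$ is bounded.

\begin{cor}
For all $n\ge13$ we have $n\le\mu(\Lf_n)\le n+129$.
\end{cor}

\begin{proof}
The lower bound holds for every filiform Lie algebra, see \cite{BM}. The brackets of $\Lf_n$ are
$[e_1,e_i]=e_{i+1}$ for $i\ge2$ and, for $2\le i<j$,
\[
[e_i,e_j]=\sum_{r}\ \sum_{\ell=0}^{\lfloor (j-i-1)/2\rfloor}(-1)^\ell\binom{j-i-\ell-1}{\ell}
\alpha_{i+\ell,\,r-j+i+2\ell+1}\,e_r .
\]
The only parameters which can be nonzero are the $\alpha_{k,2k+1}$, the three parameters
$\alpha_{3,n-4}$, $\alpha_{4,n-2}$, $\alpha_{5,n}$, and $\alpha_{4,13}$ if $n=13$. A parameter
$\alpha_{k,m}$ contributes to the coefficient of $e_r$ only if $r-i-j=m-2k-1$. Hence $r=i+j$ or
$r\ge i+j+n-11$. So proposition \ref{near} applies with $s=11$. Since $\sum_{j=0}^{10}p(j)=139$,
the bound is $n+1-11+139=n+129$.
\end{proof}

Our method stops at two layers. Proposition \ref{lift} needs an ideal which acts with bounded
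nilpotency length, and lemma \ref{words} needs a quotient of bounded class. Neither is available
in general for a nilpotent Lie algebra of derived length three.

\begin{prob*}
Is $\mu(\Lg)$ bounded by a polynomial in $\dim\Lg$ for the Lie algebras whose radical has derived
length at most three? Is it so bounded for all filiform Lie algebras?
\end{prob*}

\end{document}
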